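\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\iu}{\mathrm i}
\newcommand{\e}{\mathbf e}
\newcommand{\Ob}{\overline\Omega}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{Resurgence and large genus asymptotics for K3 fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

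\begin{abstract}
We prove that the genus expansion of the fibre-class Gromov--Witten invariants of a K3-fibred threefold is resurgent, and we determine all singularities of its Borel transform. They lie at the central charges of sheaves of arbitrary rank on the fibres. For compact Calabi--Yau threefolds, the Stokes constants are the Donaldson--Thomas invariants of these sheaves. This proves the resurgence conjecture for the topological string in the fibre sector of such threefolds. We deduce the large genus asymptotics with all power and exponential corrections, Borel summability along almost every ray, and a dilogarithm formula for the Stokes jumps.
\end{abstract}
\maketitle

\section{Introduction}

\subsection*{Motivations and methods}
The Gromov--Witten invariants of a smooth projective threefold $X$ are the intersection numbers
\[
N_{g,\beta}=\int_{[\overline{\mathcal M}_g(X,\beta)]^{\rm vir}}1 .
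\]
Summing them over the curve class $\beta$ gives the free energies $F_g(t)$ of the topological string. This paper is about their behaviour as $g\to\infty$.

For intersection numbers on $\overline{\mathcal M}_{g,n}$, Eynard, Garcia-Failde, Giacchetto, Gregori and Lewa\'nski \cite{EGGGL} showed that the large genus asymptotics can be read off from the singularities of a Borel transform. In their setting the singularities are inherited from a linear ODE, and there are finitely many of them. The same approach is expected to work for compact Calabi--Yau threefolds, where no such ODE is known. This leads to the question:
\begin{center}
\textsf{What is the Borel plane of a compact Calabi--Yau threefold?}
\end{center}
The conjectural answer was developed by Gu--Kashani-Poor--Klemm--Mari\~no, Iwaki--Mari\~no and Douaud--Kashani-Poor \cite{GKKM,IM,DK}; see \cite{Gu} for a recent review. The genus expansion should be resurgent, its singularities should be the central charges of D-branes, and its Stokes constants should be the Donaldson--Thomas (DT) invariants that count them. Most of the evidence comes from numerics and from formal solutions of the holomorphic anomaly equations.

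The conjecture is a theorem for the resolved conifold \cite{PS,ASTT}. The result closest to ours is due to Bridgeland and Tulli \cite{BT}, who treat the fibre classes of elliptic Calabi--Yau threefolds. In both cases all singularities come from sheaves supported on curves and points (D2--D0 branes). These singularities are visible term by term in the Gopakumar--Vafa formula, and they are the only ones found by taking the Borel transform one curve class at a time \cite{ASV,Ali}. The conjecture also predicts singularities attached to sheaves on surfaces (D4 branes). These appear only after summing over infinitely many curve classes.

We prove the conjecture, including all D4 singularities, for the fibre classes of K3 fibrations. The corresponding free energies are the one-loop amplitudes of the dual heterotic string \cite{AGNT,MM}. The proof has two ingredients.
\begin{enumerate}
\item A \emph{decomposition by rank}. The Katz--Klemm--Vafa formula expresses the free energy as a sum over Mukai vectors, of the form found by Toda \cite{Tod}. We show that only finitely many ranks produce singularities in a given disc of the Borel plane.
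\item The \emph{circle method in the Borel plane}. In each rank, a modular transformation separates finitely many terms from a holomorphic remainder. Poisson summation evaluates these terms exactly. Borcherds \cite{Bor95} used the circle method in a related way to locate the divisors of automorphic products.
\end{enumerate}

\subsection*{Results}
Throughout, $\pi\colon X\to B$ is a morphism from a smooth projective threefold to a smooth curve. Its general fibre is a K3 surface, and each singular fibre has a single node. We assume that $\operatorname{Pic}X$ restricts to a primitive sublattice $L$ of the second cohomology of a smooth fibre. The lattice $L$ is even, of signature $(1,\rho-1)$. Examples are the general hypersurfaces of bidegree $(m,4)$ in $\PP^1\times\PP^3$ and the STU model.

Fix an ample class $H$. We record curves in the fibres by their classes in $L^*$, and write $\beta>0$ if $\beta\cdot H>0$. Let $\cC\subset L_\R$ be the component of the positive cone containing $H$. We put $\e(z)=e^{2\pi\iu z}$ and
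\[
\cT=\{t\in L_\C:\ \omega=\im t\in\cC\},\qquad \cT_+=\{t\in\cT:\ \omega^2>2\}.
\]
The fibre-class free energy is
\[
F(\hbar)=\sum_{g\ge2}(-1)^{g-1}F_g(t)\,\hbar^{2g-2},\qquad
F_g(t)=N_{g,0}+\sum_{\beta>0}N_{g,\beta}\,\e(\beta\cdot t).
\]
Here $\hbar=\iu\lambda$, where $\lambda$ is the usual string coupling.

The Noether--Lefschetz numbers of $\pi$ define a vector-valued modular form $f_\mu=\sum_nf_\mu[n]q^n$, indexed by $\mu\in L^*/L$ (Theorem~\ref{thm:input}). For a non-zero \emph{Mukai vector} $v=(r,\beta,s)\in\Lambda=\Z\oplus L^*\oplus\Z$, of rank $r$ and square $v^2=\beta^2-2rs$, we set
\begin{gather*}
\Omega(v)=f_\beta[v^2/2],\qquad \Ob(v)=\sum_{k\mid v}k^{-2}\,\Omega(v/k),\\
Z(v)=\beta\cdot t-s-\tfrac12rt^2,\qquad A_v=4\pi^2Z(v),\qquad \cA_v=A_v/\hbar+r\hbar .
\end{gather*}
Thus $Z$ is the central charge of Bridgeland's stability conditions on a K3 surface \cite{Bri}. Call $v$ \emph{active} if $\Ob(v)\ne0$. The discriminant $\cD\subset\cT$ is the union of the divisors $Z(v)=0$ with $\Omega(v)\neq0$.

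The series $F_g$ define holomorphic functions on $\cT_+\setminus\cD$. For $g\ge\rho+3$ we will continue them to $\cT\setminus\cD$. At points outside $\cT_+$ we omit the finitely many terms of lower genus, which does not affect the Borel singularities. As in \cite{EGGGL}, a hat denotes the Borel transform $\hbar^j\mapsto\zeta^j/j!$.

\begin{introtheorem}[Resurgence]\label{thm:A}
Let $t\in\cT\setminus\cD$. Then $\widehat F$ converges near the origin and continues analytically along every path avoiding the closed discrete set $\{A_v: v\text{ active}\}$. Near a point $A$ of this set, on every sheet,
\[
\widehat F(\zeta)=-\frac1{4\pi^2}\sum_{v:\,A_v=A}\Ob(v)\Bigl(\frac{A}{\zeta-A}+\widehat\varphi_v(\zeta-A)\log(\zeta-A)\Bigr)+\textup{holomorphic},
\]
where the minors are defined by $A_v/\hbar+\varphi_v(\hbar)=(1+\cA_v)e^{-r\hbar}$.

If $X$ is Calabi--Yau, then $\Ob(v)$ is the generalised DT invariant of semistable sheaves on the fibres with Mukai vector $\pm v$.
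\end{introtheorem}

For very general $t$ the actions $A_v$ are distinct, so each DT invariant occurs as a separate Stokes constant. Write $(x)^{\underline k}=x(x-1)\cdots(x-k+1)$.

\begin{introtheorem}[Large genus asymptotics]\label{thm:B}
For $t\in\cT\setminus\cD$ and any $R>0$, as $g\to\infty$,
\[
F_g(t)=(-1)^{g-1}\frac{\Gamma(2g-1)}{4\pi^2}\Biggl(\ \sum_{\substack{v\text{ active}\\|A_v|\le R}}\frac{\Ob(v)}{A_v^{2g-2}}\sum_{k=0}^{2g-2}\frac{\alpha_k(rA_v)}{(2g-2)^{\underline k}}+O\bigl(R^{-2g}\bigr)\Biggr).
\]
Here $\alpha_0=1$ and $\alpha_k(z)=\frac{(-z)^k}{k!}+(2-k)\frac{(-z)^{k-1}}{(k-1)!}$ for $k\geq1$. Truncating the inner sum at $k=K$ changes it by $O(g^{-K-1})$.
\end{introtheorem}

For the STU model, $t=(T,U)$ and $Z(v)=aT+bU-s-rTU$. The number $\Omega(v)$ is the coefficient of $q^{ab-rs}$ in $-2E_4E_6/\Delta=-2q^{-1}+480+282888\,q+\cdots$. Near a general point of the divisor $TU=-1$, the structure sheaf of the fibre dominates. With $A=-4\pi^2(1+TU)$ we obtain
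\[
F_g=\frac{(-1)^g}{\pi^2}\frac{\Gamma(2g-1)}{A^{2g-2}}\Bigl(1+\frac{1-A}{2g-2}+\frac{A^2/2}{(2g-2)(2g-3)}+\cdots\Bigr).
\]

Our last result constructs the non-perturbative free energy. Call a direction $\vartheta$ \emph{admissible} if $e^{|A_v|}\dist(A_v,e^{\iu\vartheta}\R_+)$ is bounded away from zero as $v$ ranges over the active vectors.

\begin{introtheorem}[Borel sums and Stokes jumps]\label{thm:C}
Let $t\in\cT_+\setminus\cD$. If $f\neq0$, the arguments of the active actions are dense in the circle. Nevertheless, all directions outside a set of Hausdorff dimension zero are admissible. There is a constant $C_t$ such that, for admissible $\vartheta$, the Borel sum
\[
F_\vartheta(\hbar)=\frac1\hbar\int_0^{e^{\iu\vartheta}\infty}e^{-\zeta/\hbar}\,\widehat F(\zeta)\,d\zeta
\]
converges absolutely when $\re(e^{\iu\vartheta}/\hbar)>C_t$. For admissible $\vartheta_1<\vartheta_2<\vartheta_1+\pi$, on the common domain,
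\[
F_{\vartheta_2}-F_{\vartheta_1}=\frac{\iu}{2\pi}\sum_{\vartheta_1<\arg A_v<\vartheta_2}\Omega(v)\Bigl(\Li_2(e^{-\cA_v})-\cA_v\log(1-e^{-\cA_v})\Bigr).
\]
\end{introtheorem}

This is the dilogarithm formula predicted in \cite{GKKM,IM}. The correction $r\hbar$ in $\cA_v$ matches the classical genus one term, since $c_2(X)$ has degree $24$ on a fibre.

If $K_X$ is a positive multiple of the fibre class, as in bidegree $(3,4)$, all other curve classes have negative virtual dimension. Then $F$ is the complete free energy of $X$ in genus $g\ge2$. If $X$ is Calabi--Yau, $F$ is the limit of the free energy as the volume of $B$ tends to infinity. We do not treat classes of positive degree over $B$, so the conjecture at finite base volume remains open.

\section{The Borel transform and the model series}

In this section we construct a series with a single Borel singularity for each Mukai vector. The rest of the paper shows that $F$ is a superposition of these series.

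Consider the operator $D_r=e^{-r\hbar}(r+\partial_\hbar)$ on $\C[[\hbar]]$. Comparing monomials gives
\begin{equation}\label{eq:Dr}
\widehat{D_rG}(\zeta)=h(\zeta)+\int_0^\zeta b_r'(\zeta-\xi)\,h(\xi)\,d\xi,\qquad
h=(r+\partial_\zeta\zeta\partial_\zeta)\widehat G,\qquad b_r(\zeta)=\sum_{m\ge0}\frac{(-r\zeta)^m}{m!^2}.
\end{equation}
The function $b_r$ is the Borel transform of $e^{-r\hbar}$. It satisfies
\begin{equation}\label{eq:br}
|b_r(\zeta)|\le e^{2\sqrt{|r\zeta|}},\qquad |b_r'(\zeta)|\le|r|\,e^{2\sqrt{|r\zeta|}} .
\end{equation}
For $v$ of rank $r$ with $A=A_v\ne0$, define
\[
E_A(\hbar)=\sum_{j\ge2}\Gamma(j-1)A^{1-j}\hbar^j,\qquad \Phi_v=D_rE_A .
\]
Note that $\Phi_{-v}(\hbar)=\Phi_v(-\hbar)$.

\begin{lemma}[Model series]\label{lem:model}\leavevmode
\begin{enumerate}
\item $\widehat\Phi_v$ continues along every path avoiding $A$. On every sheet, its singular part at $A$ is $-A/(\zeta-A)-\widehat\varphi_v(\zeta-A)\log(\zeta-A)$.
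\item On a ray from the origin at distance $\delta>0$ from $A$, we have, with an absolute constant $C$,
\[
|\widehat\Phi_v(\zeta)|\le C(1+|r|+|A|+|\zeta|)^5(1+\delta^{-1})\,e^{2\sqrt{|r\zeta|}}.
\]
\item When the ray of summation crosses $A$ counter-clockwise, the Borel sum of $\Phi_v$ increases by $2\pi\iu\,(1+\cA_v)e^{-\cA_v}$.
\item For $j\geq1$, we have $[\hbar^j]\Phi_v=A^{-j}\sum_{k=0}^j\Gamma(j+1-k)\,\alpha_k(rA)-(-r)^j/j!$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\widehat E_A=\zeta+(A-\zeta)\log(1-\zeta/A)$. So in \eqref{eq:Dr},
\[
h=r\zeta+\frac{\zeta}{A-\zeta}-\bigl(1+r(\zeta-A)\bigr)\log(1-\zeta/A).
\]
The pole and the logarithm encode the series $A/\hbar+1+r\hbar$. The convolution in \eqref{eq:Dr} multiplies this series by $e^{-r\hbar}$, which proves (1). Part (2) follows from \eqref{eq:br}. For (3), integrate the singular part along a Hankel contour around $A$. For (4), expand $e^{-r\hbar}(rE_A+E_A')$ in powers of $\hbar$.
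\end{proof}

\section{Curves and sheaves on K3 fibrations}

We first recall the known formula for the invariants $N_{g,\beta}$ and rewrite it in terms of Mukai vectors. We then identify the numbers $\Ob(v)$ with DT invariants.

\subsection{The modular form}
Put $q=\e(\tau)$, $y=e^{\iu\lambda}=e^\hbar$ and $D=|L^*/L|$. Define
\[
K(\tau,\lambda)=\frac1{(2\sin\frac\lambda2)^2}\prod_{n\ge1}\frac{(1-q^n)^4}{(1-yq^n)^2(1-y^{-1}q^n)^2}.
\]
Let $f$ be the generating series of the Noether--Lefschetz numbers of $\pi$, divided by $\Delta=q\prod(1-q^n)^{24}$. As in \cite{MP,KMPS}, these numbers are half those of a small resolution of a double base change branched at the singular fibres. For $\beta\in L^*$, the function $f^\flat_\beta(\tau)=f_\beta(\tau)\,\e(-\tau\beta^2/2)$ is $1$-periodic.

\begin{theorem}[Curve counts in fibre classes \cite{Bor99,MP,KMPS,PT}]\label{thm:input}
The series $f$ is a weakly holomorphic modular form of weight $-1-\rho/2$ for the Weil representation of $L$. It satisfies $f_{-\mu}=f_\mu$. The exponents of $f_\mu$ lie in $\mu^2/2+\Z$ and are at least $-1$. Moreover,
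\begin{equation}\label{eq:GV}
\sum_{g\ge0}\sum_{\beta>0}N_{g,\beta}\lambda^{2g-2}\e(\beta\cdot t)=\sum_{k\ge1}\sum_{\beta>0}\frac1kP_\beta(k\lambda)\,\e(k\beta\cdot t),\qquad P_\beta=[q^0]\,f^\flat_\beta K .
\end{equation}
\end{theorem}

Suppose that $\pi$ has $n_0$ nodal fibres and Hodge bundle of degree $d_0$. Then $\Delta f_0=-d_0+n_0q+\cdots$, and so $f_0[0]=n_0-24d_0=-\int_X(c_3-c_1c_2)$. The degree zero invariants \cite{FP} are therefore
\begin{equation}\label{eq:const}
N_{g,0}=(-1)^{g-1}\frac{f_0[0]}2\,\frac{|B_{2g}B_{2g-2}|}{2g\,(2g-2)\,(2g-2)!}.
\end{equation}

We need three classical identities. The first is a limit of Kronecker's theta identity (see \cite{KY}):
\begin{equation}\label{eq:Kron}
K=(2\sin\tfrac\lambda2)^{-2}-\sum_{r,s\ge1}(r+s)\,q^{rs}y^{s-r}.
\end{equation}
For the other two, take $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\mathrm{SL}_2(\Z)$ with $c>0$. Write $\tau=-d/c+\iu u/2\pi$ with $\re u>0$, and put $w=c\tau+d=\iu cu/2\pi$. The transformation law of the Jacobi theta function gives
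\begin{equation}\label{eq:Kmod}
K(\tau,\lambda)=w^{-2}e^{\lambda^2/u}K(\gamma\tau,\lambda/w).
\end{equation}
Shintani's formula for the Weil representation \cite[Proposition~1.1]{Bru} gives
\[
f_\beta(\tau)=\frac{\iu^{1-\rho/2}\,w^{1+\rho/2}}{\sqrt{c^\rho D}}\sum_{\alpha\in L^*/cL}\e\Bigl(\frac{-a\alpha^2+2\alpha\cdot\beta-d\beta^2}{2c}\Bigr)f_\alpha(\gamma\tau).
\]
Since $\gamma\tau=a/c+2\pi\iu/(c^2u)$, this becomes
\begin{equation}\label{eq:fmod}
f^\flat_\beta(\tau)=-\frac c{\sqrt D}\Bigl(\frac u{2\pi}\Bigr)^{1+\rho/2}e^{u\beta^2/2}\sum_{\alpha\in L^*/cL}\sum_nf_\alpha[n]\;\e\Bigl(\frac{\alpha\cdot\beta+a(n-\alpha^2/2)}c\Bigr)e^{-4\pi^2n/(c^2u)} .
\end{equation}

\subsection{Mukai vectors}
The number $\Ob(r,\beta,s)$ is unchanged by $\beta\mapsto-\beta$ and by $r\leftrightarrow s$. It is also unchanged by the twists $(r,\beta,s)\mapsto(r,\beta+r\xi,s+\beta\cdot\xi+r\xi^2/2)$ with $\xi\in L$. Fix a norm on $\Lambda_\R$.

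\begin{lemma}[Growth and support]\label{lem:support}
We have $|\Ob(v)|\le C\exp\bigl(4\pi\sqrt{\max(v^2/2,0)}\bigr)$ and $v^2\le|Z(v)|^2/\omega^2$. The first bound also holds for $\Omega$. Locally uniformly in $t\in\cT\setminus\cD$, active vectors satisfy
\[
\|v\|\le C|A_v|,\qquad|\Ob(v)|\le Ce^{C|A_v|}.
\]
\end{lemma}

\begin{proof}
Reduction to the fundamental domain gives $|f_\mu(\tau)|\le Ce^{2\pi/\im\tau}$ for $\im\tau\le1$. Computing $f_\mu[n]$ on the line $\im\tau=n^{-1/2}$ proves the first bound.

The number $Z(v)$ is the product of $v$ with $(1,t,t^2/2)$. The real and imaginary parts of this vector are orthogonal and have square $\omega^2$. They therefore span a maximal positive subspace of $\Lambda_\R$, which has signature $(2,\rho)$. It follows that $v^2\le|Z(v)|^2/\omega^2$, and that the form $2|Z(v)|^2/\omega^2-v^2$ is positive definite.

If $\Omega(v)\ne0$ then $v^2\ge-2$, so $\|v\|\le C(1+|A_v|)$. Thus $\cD$ is locally finite, and away from it $\|v\|\le C|A_v|$. The last inequality passes to multiples of $v$, and hence to all active vectors.
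\end{proof}

Let $\cP$ be the set of non-zero elements of $L^*$ in the closure of $\cC$. If $v=(r,\beta,s)$ is active, then $v^2\ge-2k^2$ for some $k$ dividing $v$. When $r,s\ge1$ and $\beta>0$, this forces $\beta\in\cP$. So \eqref{eq:GV} and \eqref{eq:Kron} give, up to a constant,
\begin{equation}\label{eq:split}
F=F^{\circ}+W(\hbar)+W(-\hbar),\qquad W=-\sum_{\beta\in\cP}\ \sum_{s>r\ge1}(r+s)\,\Ob(r,\beta,s)\,e^{(s-r)\hbar}\,\e(\beta\cdot t).
\end{equation}
To describe the rank zero part $F^\circ$, write $(2\sin\frac\lambda2)^{-2}=\sum_j\kappa_j\lambda^j$. For $j=2g-2\ge2$,
\begin{equation}\label{eq:F0}
(-1)^{g-1}[\hbar^j]F^\circ=N_{g,0}+\kappa_j\sum_{\beta>0}f_\beta[\beta^2/2]\,\Li_{1-j}(\e(\beta\cdot t)).
\end{equation}
By Lemma~\ref{lem:support} and the Hodge index inequality, all coefficients converge on $\cT_+\setminus\cD$. Here $\Li_{1-j}(z)$ is read as a rational function, which is invariant under $z\mapsto1/z$.

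\subsection{Donaldson--Thomas invariants}
In this subsection $X$ is Calabi--Yau, meaning that $K_X$ is trivial and $H^1(\mathcal O_X)=0$. A sheaf supported on fibres has Mukai vector $(r,\beta,s)$ if $\operatorname{ch}_1$ is $r$ times the fibre class, $\operatorname{ch}_2=\beta$ and $\chi=r+s$. Let $J(v)$ be the Joyce--Song invariant \cite{JS} of $H$-Gieseker semistable sheaves with Mukai vector $v$.

The following formula was proposed in \cite{BCDDQS}; for rank one see \cite{GS}.

\begin{proposition}[DT invariants of vertical sheaves]\label{prop:DT}
We have $J(v)=\Ob(v)$ whenever $r>0$, or $r=0$ and $\beta>0$, or $v=(0,0,s)$ with $s>0$.
\end{proposition}

\begin{proof}
For sheaves of dimension zero this is \cite[Section~6.3]{JS}, since $f_0[0]=-\chi(X)$.

For the other cases, let $\mathrm{PT}$ be the stable pair series of the fibre classes, with the Euler characteristic counted by $-y$. Gholampour, Sheshmani and Toda \cite{GST} prove that for $n>0$ and $\beta>0$,
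\[
[y^n\e(\beta\cdot t)]\log\mathrm{PT}=-\sum_{r\ge0}(n+2r)\,J(r,\beta,r+n).
\]
By the GW/PT correspondence \cite{Par}, $\log\mathrm{PT}$ is the expansion of \eqref{eq:GV} at $y=0$. By \eqref{eq:Kron}, the same identity therefore holds with $\Ob$ in place of $J$. So $\delta=J-\Ob$ satisfies
\begin{equation}\label{eq:delta}
\sum_{r\ge0}(n+2r)\,\delta(r,\beta,r+n)=0 .
\end{equation}

We claim that for $r\ge1$, both $J(r,\beta,r+n)$ and $\Ob(r,\beta,r+n)$ vanish unless
\begin{equation}\label{eq:Bog}
n\le\frac{(\beta\cdot H)^2}{2rH^2}.
\end{equation}
For $\Ob$ this follows from $v^2\ge-2r^2$. For $J$ it suffices to consider a stable factor $E$, which is a torsion-free sheaf on a single fibre. Let $\widetilde E$ be its pull-back to the minimal resolution of that fibre, modulo torsion. Nodes are rational singularities, so $\chi(E)\le\chi(\widetilde E)$. The sheaf $\widetilde E$ is slope semistable for the nef and big class $H$. Bogomolov's inequality \cite[Theorem~3.2]{Lan} and the Hodge index theorem now give \eqref{eq:Bog}.

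Suppose that $\delta(v)\neq0$, with the rank $r$ minimal. Twisting $v$ by $mH$ does not change $\delta(v)$. Let $m\to\infty$. If $r=0$, then $n\to\infty$ while $\beta$ is fixed. If $r\geq1$, then $n\sim rm^2H^2/2$ while $\beta\cdot H\sim rmH^2$. In either case \eqref{eq:Bog} eventually excludes all ranks greater than $r$. So \eqref{eq:delta} has exactly one non-zero term, a contradiction.
\end{proof}

\section{Singularity structure in the domain of convergence}\label{sec:main}

This section contains the main estimate of the paper. It locates the singularities and also bounds what remains after they are subtracted.

\begin{theorem}[Main estimate]\label{thm:main}
Let $t\in\cT_+\setminus\cD$. There is a constant $C$ such that, for every $R\ge2$, the function
\[
\widehat F-\frac1{4\pi^2}\sum_{|A_v|<2R}\Ob(v)\,\widehat\Phi_v
\]
is holomorphic and bounded by $e^{CR}$ on the disc $|\zeta|\le R/2$.
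\end{theorem}

Sums over $v$ always run over active vectors. By Lemma~\ref{lem:support}, the sum above has polynomially many terms, and each has $|r|\le CR$ and $|\Ob(v)|\le e^{CR}$.

We fix $t$ and put
\[
\theta=\sqrt{\omega^2/2}>1,\qquad\varepsilon=\min\bigl(1,\pi(\theta-1)\bigr),\qquad x=x(\beta)=\frac{\beta\cdot\omega}{2\theta}.
\]
Then
\begin{equation}\label{eq:x}
|\e(\beta\cdot t)|=e^{-4\pi\theta x},\qquad\beta^2/2\le x^2,\qquad4\pi\theta\ge4\pi+4\varepsilon .
\end{equation}
On $\cP$, the function $x$ is comparable to $\|\beta\|$. In particular, any integer dividing $\beta\in\cP$ is at most $Cx$.

Constants may depend on $t$ and $f$, but not on $R$, $r$ or $\beta$. The symbol $\lesssim$ denotes an inequality up to a factor $e^{CR}(1+x)^C$. A series is \emph{negligible} if its Borel transform is holomorphic and $O(e^{CR})$ on $|\zeta|\le R$.

\subsection{Rank zero}

\begin{lemma}\label{lem:rank0}
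The series $F^\circ-\frac1{4\pi^2}\sum\Ob(v)\Phi_v$, summed over $v$ of rank zero with $|A_v|<2R$, is negligible.
\end{lemma}

\begin{proof}
In \eqref{eq:F0} we may replace $\beta$ by $-\beta$, so we assume $x\ge0$. The Borel transform of the regular part of $(2\sin\frac{k\lambda}2)^{-2}$ is $O(e^{kR})$. Hence the classes with $x>R/\varepsilon$ contribute at most
\[
C\sum_{k,\beta}e^{4\pi x+\varepsilon kx-4\pi\theta kx}=O(1).
\]

There are polynomially many other classes with $\beta^2\ge-2$, and their coefficients $f_\beta[\beta^2/2]$ are $O(e^{CR})$. For even $j\ge2$ we have
\[
\kappa_j=2(j+1)\sum_{\ell\ge1}(2\pi\ell)^{-j-2},\qquad\Li_{1-j}(\e(z))=\Gamma(j)\sum_{s\in\Z}\bigl(2\pi\iu(z-s)\bigr)^{-j}.
\]
So each such class contributes to $[\hbar^j]F^\circ$ the amount
\[
\frac1{4\pi^2}\sum_{v=(0,\pm\beta,s)}\ \sum_{\ell\ge1}\frac{\Omega(v)}{\ell^2}\,(j+1)\Gamma(j)\,A_{\ell v}^{-j}.
\]
By \eqref{eq:const}, the constant maps give the same expression with $v=(0,0,s)$. In rank zero, $(j+1)\Gamma(j)A_v^{-j}=[\hbar^j]\Phi_v$, and odd powers cancel between $v$ and $-v$. Finally, a term with $|A_{\ell v}|\ge2R$ has Borel transform $O(e^{CR}|A_{\ell v}|^{-2})$. These bounds are summable over $\ell$ and $s$.
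\end{proof}

\subsection{A fixed positive rank}
If $r,s\ge1$, $\beta\in\cP$ and $(r,\beta,s)$ is active, then $rs\le\beta^2/2+k^2$ for some $k$ dividing $\beta$. Hence
\begin{equation}\label{eq:rs}
rs\le C_0x^2,\qquad|\Ob(r,\beta,s)|\le Ce^{4\pi x}.
\end{equation}
Put $r_0=4C_0R/\varepsilon^2$. For $r\geq1$, define the formal series
\[
G_r(\hbar)=-\sum_{\beta\in\cP}\sum_{s\ge1}\Ob(r,\beta,s)\,e^{s\hbar}\,\e(\beta\cdot t).
\]

\begin{proposition}[Singularities in rank $r$]\label{prop:rank}
For $1\le r<r_0$, the series $G_r-\frac1{4\pi^2}\sum\Ob(v)E_{A_v}$, summed over $v$ of rank $r$ with $|A_v|<2R$, is negligible.
\end{proposition}

\begin{proof}
Let $j_0=\rho+3$. By \eqref{eq:rs} and Lemma~\ref{lem:support}, the terms of degree less than $j_0$ are negligible. We therefore consider only $j\ge j_0$.

For $\beta\in\cP$, put $S_\beta(u)=-\sum_{s\in\Z}\Ob(r,\beta,s)e^{su}$ and $u_0=2\pi r/x$. Laplace inversion gives
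\begin{equation}\label{eq:perron}
[\hbar^j]G_r=\sum_{\beta\in\cP}\e(\beta\cdot t)\,\frac1{2\pi\iu}\int_{\re u=u_0}S_\beta(u)\,\frac{du}{u^{j+1}} .
\end{equation}
For a vector $v$ of rank $r$, write $N=v^2/2r$. If $v$ is active, then $N\ge-r$. By Lemma~\ref{lem:hecke},
\begin{equation}\label{eq:S}
S_\beta(u)=\frac{(u/2\pi)^{1+\rho/2}}{\sqrt{r^\rho D}}\,e^{u\beta^2/2r}\sum_{\alpha\in L^*/rL}\ \sum_{s\in\Z}\Ob(r,\alpha,s)\,\e(\alpha\cdot\beta/r)\,e^{-4\pi^2N/u}.
\end{equation}
We split this as $S_\beta=T_\beta+U_\beta$, where $T_\beta$ contains the terms with
\[
N\le N_0=\frac{R^2}{\varepsilon r}.
\]
There are polynomially many such terms. Since $rN\le R^2/\varepsilon$, each has $|\Ob|\le e^{CR}$.

\medskip
\textsc{Main terms.} Apply Lemma~\ref{lem:poisson} to each term of $T_\beta$, with $a=j-1$ and $z=t+\alpha/r$. Its hypothesis holds because $\omega^2>2\ge-2N/r$. For $v=(r,\alpha,s)$ we have
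\[
A_v=4\pi^2N-2\pi^2r\,(t-\alpha/r)^2 .
\]
Using the symmetries of $\Ob$, we find that the $T_\beta$ contribute to \eqref{eq:perron} exactly
\[
\frac1{4\pi^2}\sum_{\substack{v\text{ of rank }r\\N\le N_0}}\Ob(v)\,\Gamma(j-1)\,A_v^{1-j}.
\]
Every $v$ of rank $r$ with $|A_v|<2R$ occurs here, because $rN\le|Z(v)|^2/2\omega^2\le R^2$. The other vectors contribute to the Borel transform at most $e^{CR}R^{j_0}\sum\|v\|^{1-j_0}$. This sum runs over a translate of a lattice of rank $\rho+1$, so the contribution is $O(e^{CR})$.

\medskip
\textsc{Remainder.} Let $e_0(z)=\sum_{j\ge j_0}z^j/j!$. The contribution of the $U_\beta$ to $\widehat G_r$ is
\[
\sum_{\beta\in\cP}\e(\beta\cdot t)\,I_\beta(\zeta),\qquad I_\beta(\zeta)=\frac1{2\pi\iu}\int_{\re u=u_0}U_\beta(u)\,e_0(\zeta/u)\,\frac{du}u .
\]
By \eqref{eq:x}, it suffices to prove that $|I_\beta(\zeta)|\lesssim e^{(4\pi+2\varepsilon)x}$ for $|\zeta|\le R$. On the line of integration we have $|e^{u\beta^2/2r}|\le e^{2\pi x}$ and $|u|^{-1}\le x$. We cut the line into two parts.

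\emph{The part $|u|^{-1}\le1+\varepsilon x/R$.} Here we bound $T_\beta$ and $S_\beta$ separately. Since $N\ge-r$, we have $|e^{-4\pi^2N/u}|\le e^{2\pi x}$. Hence $|T_\beta|\lesssim|u|^{1+\rho/2}e^{4\pi x}$.

The definition of $S_\beta$ gives $|S_\beta|\le e^{2\pi x}\sum_s|\Ob(r,\beta,s)|\,e^{-Nu_0}$. For the terms with $N\ge0$, we use Lemma~\ref{lem:support} and
\[
4\pi\sqrt{rN}\le(2\pi+\varepsilon)x+\frac{2\pi}{2\pi+\varepsilon}\,Nu_0 .
\]
A term with $N<0$ has $|N|\le k^2/r$ for some $k$ dividing both $r$ and $\beta$. Then $|N|u_0\le2\pi k^2/x\le Ck\le Cr_0$. Altogether, $|S_\beta|\lesssim e^{(4\pi+\varepsilon)x}$.

Finally, $|e_0(\zeta/u)|\le(R/|u|)^{j_0}e^{R+\varepsilon x}$. So the integral over this part converges absolutely and is $\lesssim e^{(4\pi+2\varepsilon)x}$.

\emph{The part $|u|^{-1}>1+\varepsilon x/R$.} Here $|u|<1$, and
\[
\sigma=\re\frac1u=\frac{u_0}{|u|^2}\ge\frac{2\pi\varepsilon r}{R\,|u|}.
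\]
Consequently $R/|u|\le N_0\sigma$ and $r/\sigma\le R/\varepsilon$. We also have $4\pi\sqrt{rN}\le4r/\sigma+\pi^2N\sigma$. So for $N>N_0$,
\[
4\pi\sqrt{rN}+\frac R{|u|}-4\pi^2N\sigma\le\frac{4R}\varepsilon-N\sigma .
\]
Summing the terms of \eqref{eq:S} with $N>N_0$ gives $|U_\beta(u)\,e_0(\zeta/u)|\lesssim e^{2\pi x}$. This part of the line has length at most $2$, so the required bound follows.
\end{proof}

\subsection{The sum over all ranks}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have $D_re^{s\hbar}=(r+s)e^{(s-r)\hbar}$. So, up to sign, $W-\sum_{r<r_0}D_rG_r$ consists of the terms
\[
(r+s)\,\Ob(r,\beta,s)\,e^{(s-r)\hbar}\,\e(\beta\cdot t)\qquad\text{with }s>r\ge r_0\text{ or }1\le s\le r<r_0 .
\]
We bound the Borel transform of $e^{(s-r)\hbar}$ by \eqref{eq:br}. In the first range, \eqref{eq:rs} gives $2\sqrt{sR}\le2x\sqrt{C_0R/r_0}=\varepsilon x$. In the second range, $2\sqrt{|s-r|R}\le CR$. By \eqref{eq:x} and \eqref{eq:rs}, both sums are negligible.

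Now apply $D_r$ to Proposition~\ref{prop:rank}. By \eqref{eq:Dr}, \eqref{eq:br} and Cauchy's estimates, for $r<r_0$ this operator maps a negligible series to one whose Borel transform is $O(e^{CR})$ on $|\zeta|\le R/2$. Thus, up to such a series, $W$ equals $\frac1{4\pi^2}\sum\Ob(v)\Phi_v$ over the vectors of positive rank with $|A_v|<2R$ and $r<r_0$.

We may enlarge $C_0$ from the start so that, by Lemma~\ref{lem:support}, $|A_v|<2R$ implies $r<r_0$. Since $\Phi_{-v}(\hbar)=\Phi_v(-\hbar)$, the series $W(-\hbar)$ supplies the negative ranks. Lemma~\ref{lem:rank0} and \eqref{eq:split} complete the proof.
\end{proof}

\section{Analytic continuation and large genus asymptotics}

We now leave the domain where the Gromov--Witten series converges. We first prove a factorial bound on the whole of $\cT\setminus\cD$. A theorem of Hartogs then transports the singularity structure from $\cT_+$.

\begin{proposition}[Factorial bound]\label{prop:gevrey}
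For $g\ge\rho+3$, the function $F_g$ extends holomorphically to $\cT\setminus\cD$. Locally uniformly there, $|F_g|\le C^g(2g)!$.
\end{proposition}

\begin{proof}
Put $j=2g-2$. We use \eqref{eq:GV}. The constant maps satisfy the bound. So do the classes with $\beta^2<0$, which contribute polylogarithms as in \eqref{eq:F0}, with bounded coefficients. It remains to treat
\begin{equation}\label{eq:cone}
\sum_{k\ge1}\sum_{\beta\in\cP}k^{j-1}\,\e(k\beta\cdot t)\,[\lambda^j]P_\beta .
\end{equation}
Fix an integer $M\geq1$. We continue \eqref{eq:cone} to the convex region $\theta>1/M$. Constants may depend on $M$.

For $\gamma$ as in \eqref{eq:fmod}, let $Y_\gamma$ be the part of \eqref{eq:fmod} with $n<0$, multiplied by
\begin{equation}\label{eq:polar}
[\lambda^j]\,\frac{e^{\lambda^2/u}}{(2w\sin\frac\lambda{2w})^2}=\sum_{i=0}^{j/2+1}\frac{\kappa_{j-2i}}{i!}\,u^{-i}\,w^{2i-j-2}.
\end{equation}
It depends only on the coprime pair $(c,d)$. Given $k$ and $\beta$, put $\nu=\max(1,M/k)$ and $u_0=\min(1,2\pi/\nu x)$. We claim that on the line $\im\tau=u_0/2\pi$,
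\begin{equation}\label{eq:arcs}
[\lambda^j]f^\flat_\beta K=\sum_{1\le c\le M/k}\ \sum_{(d,c)=1}Y_\gamma+O\bigl(C^j(1+x)^{j+2}e^{4\pi x/\nu}\bigr).
\end{equation}

To see this, note that $|e^{u\beta^2/2}|\le e^{2\pi x/\nu}$, and that $|u|^{-1}$ and $|w|^{-1}$ are $O(1+x)$. Let $\gamma_0$ move $\tau$ into the standard fundamental domain. We may take $c\ge1$, and then $|w|\le1$. On that domain, $f\cdot[\lambda^i]K$ differs from $\kappa_i$ times the polar part of $f$ by $O(C^{i+3})$. By \eqref{eq:Kmod} and the unitarity of the Weil representation, $[\lambda^j]f^\flat_\beta K-Y_{\gamma_0}$ is therefore within the error term.

If $\gamma_0$ has $c>M/k$, then $c\ge\nu$. The polar part of $f$ at $\gamma_0\tau$ is then $O(e^{4\pi^2/(c^2u_0)})=O(e^{2\pi x/\nu})$, so $Y_{\gamma_0}$ is within the error term too. Every other pair $(c,d)$ has $\im\gamma\tau\le2/\sqrt3$. For those with $c\le M$, this gives
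\[
|Y_\gamma|\le C^je^{2\pi x/\nu}\,|u|^{1+\rho/2}\bigl(|u|^{-j-2}+|u|^{-j/2-1}\bigr).
\]
Summing over $d$ proves \eqref{eq:arcs}.

Integrate \eqref{eq:arcs} over a period and insert the result in \eqref{eq:cone}. Since $1/\nu\le k/M$, the errors sum to a holomorphic function of size $O(C^jj!)$ on $\theta>1/M$.

The main terms unfold to integrals $\frac1{2\pi\iu}\int Y_\gamma\,du$ over vertical lines, one for each $k$, $c$ and $d\bmod c$ with $r=kc\le M$. These integrals do not depend on $u_0$. For large $\omega$ we sum them over $\beta$ using Lemma~\ref{lem:poisson}, with exponent $j-i>\rho$. The $i$-th term of \eqref{eq:polar} gives
\[
-\frac{\kappa_{j-2i}\,\Gamma(j-i)}{4\pi^2\,i!}\,\frac{(-2\pi\iu)^{j-2i+2}}{r^{\,j-2i+1}}\sum_{\alpha\in L^*}\sum_{n<0}\frac{f_\alpha[n]\;\e\bigl(a(n-\alpha^2/2)/c\bigr)}{\bigl(4\pi^2n/r^2-2\pi^2(t+\alpha/r)^2\bigr)^{j-i}} .
\]
For fixed $r$, only the root of unity depends on $c$ and $a$. Its sum over $c\mid r$ and $a\in(\Z/c)^\times$ equals $r$ if $r$ divides $n-\alpha^2/2$, and vanishes otherwise.

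The surviving terms are thus indexed by Mukai vectors $v=(r,-\alpha,s)$ with $v^2=2n<0$, and are multiples of $\Omega(v)A_v^{i-j}$. By Lemma~\ref{lem:support}, their sum is holomorphic on $\cT\setminus\cD$ and locally $O(C^jj!)$. Since $M$ is arbitrary, the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:A} and~\ref{thm:B}]
Let $V$ be a connected, relatively compact open subset of $\cT\setminus\cD$ that meets $\cT_+$. Every point of $\cT\setminus\cD$ lies in such a set. For active $v$ we have $\inf_V|A_v|\ge\|v\|/C$. Choose a Taylor polynomial $p_v$ of $\widehat\Phi_v$ in $\zeta$, of degree so high that
\[
\bigl|\Ob(v)(\widehat\Phi_v-p_v)\bigr|\le e^{-\|v\|}\qquad\text{for }t\in V,\quad|\zeta|\le\tfrac12\inf\nolimits_V|A_v| .
\]
Write
\[
\widehat F-\frac1{4\pi^2}\sum_v\Ob(v)\bigl(\widehat\Phi_v-p_v\bigr)=\sum_ja_j(t)\,\zeta^j .
\]
By Proposition~\ref{prop:gevrey}, the plurisubharmonic functions $\frac1j\log|a_j|$ are locally uniformly bounded above on $V$. By Theorem~\ref{thm:main}, they tend to $-\infty$ on $V\cap\cT_+$, so no subsequence converges in $L^1_{\rm loc}$. By the compactness theorem for subharmonic functions \cite[Theorem~4.1.9]{Hor}, they tend to $-\infty$ on all of $V$.

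The series above is therefore entire for every $t\in V$. In other words, for every $R$, the function
\[
\widehat F-\frac1{4\pi^2}\sum_{|A_v|\le R}\Ob(v)\,\widehat\Phi_v
\]
is holomorphic on a neighbourhood of $|\zeta|\le R$. Theorem~\ref{thm:A} now follows from Lemma~\ref{lem:model}(1) and Proposition~\ref{prop:DT}. Theorem~\ref{thm:B} follows from Cauchy's estimate and Lemma~\ref{lem:model}(4). The statement on truncation holds because $\alpha_k=O(C^k/k!)$.
\end{proof}

\section{Borel sums and Stokes jumps}

It remains to prove Theorem~\ref{thm:C}. This is where the exponential bound in Theorem~\ref{thm:main} is used. Dense Stokes rays, and Diophantine conditions on the direction of summation, also occur for elliptic fibrations \cite{BT}.

\begin{proof}[Proof of Theorem~\ref{thm:C}]
\textsc{Density.} If $f\ne0$, there is an active vector $v$ of rank one. Let $\Lambda_0=\Z\oplus L\oplus\Z$. Take an isotropic $p\in\Lambda_0$ with $v\cdot p\ne0$, and $a\in p^\perp\cap\Lambda_0$ with $a^2\neq0$. For $m\in\Z$, the Eichler transvection
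\[
v\longmapsto v_m=v+m(v\cdot p)a-m(v\cdot a)p-\tfrac12m^2a^2(v\cdot p)\,p
\]
is an isometry of $\Lambda$ acting trivially on $\Lambda/\Lambda_0$. So the vectors $\pm v_m$ are active, and the arguments of their actions accumulate at $\arg Z(p)$.

We may take for $p$ a multiple of $(1,\xi,\xi^2/2)$, where $\xi$ is a general rational vector. Then $Z(p)$ is a real multiple of $(t-\xi)^2$. Choosing $t-\xi$ close to $(b+\iu)\omega$ with $b\in\R$, we approximate any argument.

\medskip
\textsc{Summability.} A non-admissible direction is either one of the countably many $\arg A_v$, or lies within $O(e^{-|A_v|})$ of $\arg A_v$ for infinitely many $v$. By Lemma~\ref{lem:support}, $\sum_ve^{-\eta|A_v|}<\infty$ for every $\eta>0$. Hence these directions form a set of Hausdorff dimension zero.

Let $\vartheta$ be admissible. By Lemmas~\ref{lem:model}(2) and~\ref{lem:support}, on the ray $e^{\iu\vartheta}\R_+$ we have
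\begin{equation}\label{eq:ray}
\sum_{|A_v|<4|\zeta|}\bigl|\Ob(v)\,\widehat\Phi_v(\zeta)\bigr|\le C_\vartheta\,e^{C|\zeta|},
\end{equation}
with $C$ independent of $\vartheta$. Theorem~\ref{thm:main} with $R=2|\zeta|$ gives a bound of the same form for $\widehat F$. So $F_\vartheta$ converges absolutely once $C_t$ is large enough.

\medskip
\textsc{Jumps.} If $\re(e^{\iu\vartheta}/\hbar)>C_t$ at $\vartheta_1$ and $\vartheta_2$, then the same holds for all $\vartheta$ between them. Truncate both Laplace integrals at $|\zeta|=R/2$ and insert the decomposition of Theorem~\ref{thm:main}.

For the holomorphic part, the difference of the two integrals is an integral over an arc, which tends to zero as $R\to\infty$. For the finite sum, we restore the tails of the two rays. By \eqref{eq:ray}, this error also tends to zero. Lemma~\ref{lem:model}(3) now gives
\[
F_{\vartheta_2}-F_{\vartheta_1}=\frac{\iu}{2\pi}\sum_{\vartheta_1<\arg A_v<\vartheta_2}\Ob(v)\,(1+\cA_v)\,e^{-\cA_v}.
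\]
For large $C_t$ this sum converges absolutely, by Lemma~\ref{lem:support}. Since $\cA_{kv}=k\cA_v$, substituting the definition of $\Ob$ gives the dilogarithm formula.
\end{proof}

\appendix
\section{Two technical lemmas}

The first lemma is the modularity of a Hecke transform of $f$; compare \cite{BCDDQS}. We include a proof because the exact constant matters.

\begin{lemma}\label{lem:hecke}
Formula \eqref{eq:S} holds for all $r\ge1$, $\beta\in L^*$ and $\re u>0$.
\end{lemma}

\begin{proof}
Expanding $\Ob$ and detecting congruences with roots of unity gives
\[
-S_\beta(u)=\sum_{\substack{km=r\\\beta\in kL^*}}\frac1{k^2m}\sum_{b\bmod m}f^\flat_{\beta/k}\Bigl(\frac bm+\frac{\iu ku}{2\pi m}\Bigr).
\]
Write $b/m=-d/c$ in lowest terms, put $m=c\ell$, and apply \eqref{eq:fmod}. The condition $\beta\in kL^*$ can be dropped if we extend the sum over $\alpha$ to $L^*/kcL$ and divide by $k^\rho$. The numerical factors multiply to
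\[
\frac c{k^2m}\Bigl(\frac km\Bigr)^{1+\rho/2}k^{-\rho}=\frac{r^{-\rho/2}}{kc\,\ell^2}.
\]
With $p=kc$, we find that $S_\beta(u)$ equals $(r^\rho D)^{-1/2}(u/2\pi)^{1+\rho/2}e^{u\beta^2/2r}$ times
\[
\sum_{p\ell=r}\frac1{\ell^2}\sum_{\alpha\in L^*/pL}\sum_nf_\alpha[n]\;\e\Bigl(\frac{\alpha\cdot\beta}p\Bigr)e^{-4\pi^2\ell^2n/(ru)}\cdot\frac1p\sum_{c\mid p}\ \sum_{a\in(\Z/c)^\times}\e\Bigl(\frac{a(n-\alpha^2/2)}c\Bigr).
\]
The last factor equals $1$ if $n=\alpha^2/2-ps$ for some integer $s$, and $0$ otherwise. In the first case the vector $v=\ell\,(p,\alpha,s)$ has rank $r$ and $v^2/2r=\ell^2n/r$. Its weight is $\ell^{-2}\Omega(v/\ell)$. Summing over $\ell$ gives \eqref{eq:S}.
\end{proof}

The second lemma is a Lipschitz summation formula for the cone $\cC$.

\begin{lemma}\label{lem:poisson}
Let $r>0$ and $N\in\R$, and let $a>\rho$ be an integer. For $z\in\cT$ with $(\im z)^2>-2N/r$,
\[
\sum_{\beta\in\cP}\frac{\e(\beta\cdot z)}{2\pi\iu}\int\Bigl(\frac u{2\pi}\Bigr)^{1+\rho/2}e^{u\beta^2/2r-4\pi^2N/u}\frac{du}{u^{a+2}}
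=\frac{\sqrt{r^\rho D}}{4\pi^2}\sum_{\xi\in L}\frac{\Gamma(a)}{\bigl(4\pi^2N-2\pi^2r(z+\xi)^2\bigr)^a}.
\]
The integrals are taken over any vertical line in $\re u>0$.
\end{lemma}

\begin{proof}
The left-hand side is $\sum_{\beta\in L^*}\psi(\beta)\,\e(\beta\cdot z)$, where $\psi$ vanishes outside $\cC$ and on $\cC$ equals
\[
\psi(\beta)=(2\pi)^{-1-\rho/2}\sum_{m\ge0}\frac{(-4\pi^2N)^m}{m!}\,\frac{(\beta^2/2r)^{a+m-\rho/2}}{\Gamma(a+m-\rho/2+1)} .
\]
The function $\psi$ is continuous. Up to a power of $\beta^2$ it is a Bessel function, so it is bounded by a polynomial times $\exp\bigl(4\pi\sqrt{\max(-N,0)\,\beta^2/2r}\bigr)$. Hence $\psi(\beta)\,\e(\beta\cdot z)$ decays exponentially.

Riesz's integral \cite{Rie} states that, for $p\in\cC$ and $a>\rho/2$,
\[
\int_\cC(\beta^2)^{a-\rho/2}e^{-\beta\cdot p}\,d\beta=\pi^{\rho/2-1}\,2^{2a-1}\,\Gamma(a)\,\Gamma(a-\rho/2+1)\,(p^2)^{-a}.
\]
Continue this identity to $p=-2\pi\iu z$. For large $\im z$ we may integrate $\psi$ term by term, and obtain
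\[
\int\psi(\beta)\,\e(\beta\cdot z)\,d\beta=\frac{r^{\rho/2}}{4\pi^2}\sum_{m\ge0}\frac{(-4\pi^2N)^m}{m!}\frac{\Gamma(a+m)}{(-2\pi^2rz^2)^{a+m}}=\frac{r^{\rho/2}}{4\pi^2}\,\frac{\Gamma(a)}{(4\pi^2N-2\pi^2rz^2)^a}.
\]
By analytic continuation, the equality of the outer terms holds on the whole stated domain.

For large $\xi$ we have $|(z+\xi)^2|\ge\|\xi\|/C$. Indeed, either $|\xi\cdot\im z|$ is comparable to $\|\xi\|$, or $-\xi^2$ is comparable to $\|\xi\|^2$. So the sum over $\xi$ converges absolutely. Poisson summation over $L^*$, which has covolume $D^{-1/2}$, gives the result.
\end{proof}

\end{document}
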